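\documentclass[prl,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cT}{{\cal T}}

\begin{document}
\title{Exact cross-section distribution for chaotic photodissociation with Fano interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the probability distribution of the total photodissociation cross section of a chaotic molecule in which direct and resonant dissociation interfere. The result is exact in the random matrix model. It holds for any number of open channels, any coupling strengths and any direct amplitudes, with or without time-reversal symmetry, and it covers the whole range from isolated to overlapping resonances. The direct amplitudes enter the fluctuations through three rational functions. The formula gives every moment that exists, and it leads to a signature of direct processes that survives when the resonances overlap.
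\end{abstract}
\maketitle

The resonances of a classically chaotic molecule are too irregular to be predicted one by one, but random matrix theory describes their statistics. Light can dissociate such a molecule through a resonance, or it can lift the molecule straight into the continuum. The two amplitudes interfere, and an isolated resonance then has a Beutler-Fano profile \cite{fano}. Once the resonances overlap, individual profiles can no longer be fitted and the interference must be inferred from the fluctuations of the cross section.

Alhassid, Fyodorov, Gorin, Ihra and Mehlig \cite{afgim} introduced a random matrix model for this situation. Using Breit-Wigner approximations, they calculated the autocorrelation function of the total cross section and, in the limit of infinitely many weak and equivalent channels, its distribution. The autocorrelation function was later found exactly \cite{gmi,gorin}. Exact distributions are known when there is no direct coupling. They were obtained first for perfectly open channels \cite{mbb} and for one channel or broken time-reversal symmetry \cite{fa}, and then through the general theory of the local Green function \cite{ssf,fss}. Exact distributions are also known for off-diagonal elements of the scattering matrix \cite{kumar}; see Ref.~\cite{review} for a recent review. To our knowledge, the distribution of the total photodissociation cross section with direct processes has remained unknown outside the limit treated in Ref.~\cite{afgim}.

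Here we find this distribution for all values of the channel couplings and direct amplitudes, Eqs.~(\ref{main}) and (\ref{Psi}). We also drop the assumptions that the energy lies at the band center and that the dipole state is orthogonal to the channel vectors. The derivation uses two published results, stated below as (i) and (ii), and makes no approximation. It builds on two earlier ideas: the dipole state can be treated as an additional channel \cite{gmi}, and a two-point function known for all boundary conditions can determine a whole distribution \cite{ssf}. The new steps are to absorb the direct amplitudes into a non-diagonal boundary condition, to evaluate the resulting channel factor in closed form, and to invert the transform that remains.

In the model of Ref.~\cite{afgim}, $N$ internal states with Hamiltonian $H_0$ are coupled to $\Lambda\ge1$ channels by an $N\times\Lambda$ matrix $W$. The dipole operator takes the ground state to a vector with internal part $\alpha^{\rm in}$ and channel part $\alpha^{\rm ch}$. The total cross section is
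\be\label{model}
\frac{\sigma}{\sigma_0}=\|\alpha^{\rm ch}\|^2-\frac1\pi\,{\rm Im}\Big[(\alpha^{\rm in}+\rmi\pi W\alpha^{\rm ch})^\dagger\frac{1}{E-H_{\rm eff}}(\alpha^{\rm in}-\rmi\pi W\alpha^{\rm ch})\Big],
\ee
where $H_{\rm eff}=H_0-\rmi\pi WW^\dagger$ and $\sigma_0$ is a smooth prefactor. The matrix $H_0$ belongs to the GOE ($\beta=1$, all amplitudes real) or the GUE ($\beta=2$). Its normalized level density is $\nu=\sqrt{4-E^2}/2\pi$, and $|E|<2$. We choose the channels so that $W^\dagger W$ is diagonal, and set $\lambda_c=\pi^2\nu(W^\dagger W)_{cc}>0$ and $\epsilon=E/\sqrt{4-E^2}$. The average $S$ matrix and the transmission coefficients are
\be
\bar S_c=\frac{1-\lambda_c-\rmi\epsilon\lambda_c}{1+\lambda_c+\rmi\epsilon\lambda_c},\qquad T_c=1-|\bar S_c|^2 .
\ee

Following Ref.~\cite{gorin}, we write $\alpha^{\rm in}=\alpha_\perp+\pi W\alpha^{\rm io}$ with $W^\dagger\alpha_\perp=0$. We assume $\alpha_\perp\neq0$ and measure $\sigma$ in units of $\sigma_{\rm ind}=\sigma_0\nu\|\alpha_\perp\|^2$. The dimensionless direct amplitudes are
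\be
a=\frac{\alpha^{\rm ch}}{\sqrt\nu\,\|\alpha_\perp\|},\qquad b=\frac{\alpha^{\rm io}}{\sqrt\nu\,\|\alpha_\perp\|},\qquad p_\pm=a\pm\rmi b .
\ee
The universal results of Ref.~\cite{afgim} concern $E=0$ and $b=0$. By the absence of direct processes we mean $a=b=0$.

Let $V=\big(\alpha_\perp/(\pi\sqrt\nu\|\alpha_\perp\|),\,W\big)$, and define the $(\Lambda+1)\times(\Lambda+1)$ reaction matrix
\be
\cK=\pi V^\dagger(E-H_0)^{-1}V=\begin{pmatrix}K_{00}&k^\dagger\\ k&K\end{pmatrix}.
\ee
The corresponding blocks of $\pi V^\dagger(E-H_{\rm eff})^{-1}V$ are $K_{00}-\rmi k^\dagger(1+\rmi K)^{-1}k$, $k^\dagger(1+\rmi K)^{-1}$, $(1+\rmi K)^{-1}k$ and $K(1+\rmi K)^{-1}$. The vectors $\alpha^{\rm in}\mp\rmi\pi W\alpha^{\rm ch}$ equal $\pi\sqrt\nu\|\alpha_\perp\|\,V(1,\mp\rmi p_\pm)$. Substitution into Eq.~(\ref{model}) gives
\begin{align}
\sigma&=-{\rm Im}\,\chi=\big\|(1+\rmi K)^{-1}(k+a+Kb)\big\|^2,\label{sigma}\\
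\chi&=K_{00}-\rmi\|b\|^2-\rmi(k+p_-)^\dagger(1+\rmi K)^{-1}(k+p_+).\label{chi}
\end{align}

We let $N\to\infty$ at fixed $\Lambda$, $\lambda_c$, $a$ and $b$, and use the following two results.

(i) The reaction matrix has the matrix Cauchy distribution \cite{brouwer,fkn}. With $D={\rm diag}(1,\lambda_1,\dots,\lambda_\Lambda)$,
\be\label{cauchy}
\cK=\epsilon D+D^{1/2}\cK_0D^{1/2},\qquad U=(1-\rmi\cK_0)(1+\rmi\cK_0)^{-1},
\ee
where $U$ belongs to the circular ensemble of index $\beta$. Equivalently, scattering matrices are distributed according to the Poisson kernel \cite{mps}. Since $\sigma$ is a continuous function of $\cK$, its distribution converges to the one generated by Eq.~(\ref{cauchy}). All averages below refer to this limit.

(ii) If the average $S$ matrix is diagonal, with transmission coefficients $\cT_j$, then
\be\label{vwz}
\langle|S_{jj}|^2\rangle-|\langle S_{jj}\rangle|^2=\cT_j^2\int\rmd\omega_\beta\,\big[(1-\cT_j)X(\cT_j)^2+Y(\cT_j)\big]\prod_if(\cT_i).
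\ee
This is the Verbaarschot-Weidenm\"uller-Zirnbauer formula \cite{vwz} for $\beta=1$, and Eqs.~(14), (17) and (18) of Ref.~\cite{fss} for $\beta=2$, at zero energy difference. Here
\begin{align}
f(T)&=\frac{1-T\mu_0}{\sqrt{(1+T\mu_1)(1+T\mu_2)}},\qquad
X(T)=\frac{\mu_0}{1-T\mu_0}+\frac12\sum_{l=1,2}\frac{\mu_l}{1+T\mu_l},\nonumber\\
Y(T)&=\frac{\mu_0(1-\mu_0)}{(1-T\mu_0)^2}+\frac12\sum_{l=1,2}\frac{\mu_l(1+\mu_l)}{(1+T\mu_l)^2}.
\end{align}
The variables range over $0<\mu_0<1$ and $\mu_1,\mu_2>0$, with the measures
\be
\rmd\omega_1=\frac{\mu_0(1-\mu_0)|\mu_1-\mu_2|\,\rmd\mu_0\rmd\mu_1\rmd\mu_2}{2\prod_{l=1,2}\sqrt{\mu_l(1+\mu_l)}\,(\mu_0+\mu_l)^2},\qquad
\rmd\omega_2=\frac{\rmd\mu_0\rmd\mu_1}{(\mu_0+\mu_1)^2}.
\ee
For $\beta=2$ we set $\mu_2=\mu_1$ throughout. The function $\min(1,\mu_0+\mu_1+\mu_2)$ is integrable with respect to both measures.

{\em Average cross section.}
Let $\bar\chi$ be the value of $\chi$ at $\cK=\bar\cK\equiv(\epsilon-\rmi)D$, with the off-diagonal blocks set to zero. Then
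\be\label{mean}
\bar\sigma\equiv-{\rm Im}\,\bar\chi=1+\|b\|^2+\tfrac12\,{\rm Re}\sum_c(1+\bar S_c)\,p_{-,c}^*\,p_{+,c}.
\ee
This is the average cross section of Refs.~\cite{afgim,gorin}. It is also the mean of the limiting distribution, as the three parts of Eq.~(\ref{sigma}) show. The interference term is odd in $k$ and averages to zero. The term without $k$ gives $\bar\sigma-1$, because $\langle(1+\rmi K)^{-1}\rangle=(1+\bar S)/2$. The remaining term is the cross section at $a=b=0$. It equals ${\rm Re}[(1-S_{00})/(1+S_{00})]$, where $S_{00}$ is the reflection amplitude of an additional, perfectly coupled channel. The phase of $S_{00}$ is uniform and $|S_{00}|<1$, so this term averages to $1$.

{\em Cross-section distribution.}
For $\xi>-1$ put $g_c(\xi)=T_c/[4(1+T_c\xi)]$, and introduce the three rational functions
\be\label{Fr}
F(\xi)=1-\sum_cg_c(\xi)\,\bar S_c\,p_{-,c}^*\,p_{+,c},\qquad r_\pm(\xi)=1+\sum_cg_c(\xi)\,|p_{\pm,c}|^2 .
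\ee
They define a family of quadratic functions of a complex variable $w$,
\be\label{Q}
Q_\xi(w)=|w-\bar\sigma-2\xi F(\xi)|^2-\rho(\xi),\qquad \rho(\xi)=4\xi(1+\xi)\,r_+(\xi)\,r_-(\xi).
\ee
For $0\le t\le1$, define real numbers $m$, $v$ and $R>0$, and a linear function $L$, by
\begin{align}
Q_*(w)&\equiv t\,Q_{\mu_1}(w)+(1-t)\,Q_{\mu_2}(w)=|w-m-\rmi v|^2-R^2,\label{Qstar}\\
L(s)&=Q_{-\mu_0}(s+\rmi v)-Q_*(s+\rmi v).
\end{align}
Finally, we abbreviate
\be
[\![\,\cdots]\!]=\int\rmd\omega_\beta\prod_{c=1}^\Lambda f(T_c)\int_0^1\frac{\rmd t}{\pi\sqrt{t(1-t)}}\,(\cdots).
\ee
The $t$ integral is trivial for $\beta=2$.

Our main result is that, for $\beta=1,2$ and all $\Lambda$, $\lambda_c$, $a$, $b$ and $E$, the cross section has the distribution
\begin{align}
P(\sigma)&=\delta(\sigma-\bar\sigma)+\frac{\rmd^2\Psi}{\rmd\sigma^2},\label{main}\\
\Psi(s)&=\frac1{4\pi}\Big[\!\!\Big[\,\frac{L(s)\,\Theta(R-|s-m|)}{\sqrt{R^2-(s-m)^2}}\,\Big]\!\!\Big],\label{Psi}
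\end{align}
where $\Theta$ is the step function. The integrand is non-negative, and $\Psi$ is a superposition of arcsine laws with linear weights. The derivative is taken in the sense of distributions, and a kink of $\Psi$ at $\bar\sigma$ cancels the delta function. The dimension of the integral does not grow with $\Lambda$. We derive Eqs.~(\ref{main}) and (\ref{Psi}) in four steps.

{\em Reduction to a two-point function.}
For $\zeta={\rm Re}\,\bar\chi+x+\rmi y$ with $y>0$, consider
\be
Z=\begin{pmatrix}\zeta+\rmi\|b\|^2&-p_-^\dagger\\-p_+&\rmi\end{pmatrix},\qquad
{\rm Im}\,Z\equiv\frac{Z-Z^\dagger}{2\rmi}=\begin{pmatrix}y+\|b\|^2&-b^\dagger\\-b&1\end{pmatrix}>0 .
\ee
The matrix $Z$ is symmetric when $\beta=1$. Taking a Schur complement and comparing with Eq.~(\ref{chi}), we find
\be\label{schur}
\det(\cK-Z)=(\chi-\zeta)\det(K-\rmi).
\ee
Let $B=D^{-1/2}(Z-\bar\cK)D^{-1/2}$ and $A=2\rmi B^{-1}-1$. Since $\cK_0+\rmi=2\rmi U(1+U)^{-1}$,
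\begin{align}
D^{-1/2}(\cK-Z)D^{-1/2}&=-B(1-AU)(1+U)^{-1},\label{fact}\\
1-AA^\dagger&=4B^{-1}({\rm Im}\,B-1)(B^\dagger)^{-1}.\label{contr}
\end{align}
The matrix ${\rm Im}\,B-1=D^{-1/2}({\rm Im}\,Z)D^{-1/2}$ is positive, so $A$ is a strict contraction. It is holomorphic in $\zeta$ and symmetric for $\beta=1$.

Equation (\ref{schur}) at $\cK=\bar\cK$ shows that $\det B$ is proportional to $\zeta-\bar\chi$. Equations (\ref{schur}) and (\ref{fact}) therefore give
\be
\partial_\zeta\ln\det(1-AU)=\frac1{\zeta-\chi}-\frac1{\zeta-\bar\chi},
\ee
with the logarithm defined by its power series in $AU$. That series averages to zero, because the overall phase of $U$ is uniform. Hence $\langle(\zeta-\chi)^{-1}\rangle=(\zeta-\bar\chi)^{-1}$, and the function $C(A)=\langle|\ln\det(1-AU)|^2\rangle$ satisfies
\be
\tfrac14\nabla^2C=\big\langle|\zeta-\chi|^{-2}\big\rangle-|\zeta-\bar\chi|^{-2},\qquad\nabla^2=\partial_x^2+\partial_y^2 .
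\ee
Integration over $x$ eliminates the real part of $\chi$:
\be\label{stieltjes}
\Big\langle\frac1{y+\sigma}\Big\rangle-\frac1{y+\bar\sigma}=\frac1{4\pi}\int_{-\infty}^\infty\rmd x\,\nabla^2C .
\ee
Thus $C$ determines the Stieltjes transform of $P$.

{\em Two-point function.}
A contraction can be diagonalized as $A\to u_1Au_2$ with unitary $u_1,u_2$, and a symmetric one with $u_2=u_1^T$. The circular ensembles are invariant under these transformations. Therefore $C$ depends only on the eigenvalues $\cT_0,\dots,\cT_\Lambda$ of $1-AA^\dagger$, and we may take $A={\rm diag}(A_j)$ with $\cT_j=1-|A_j|^2$. The unitary matrix
\be
S=-A^\dagger+\cT^{1/2}\,U(1-AU)^{-1}\,\cT^{1/2},\qquad\cT={\rm diag}(\cT_j),
\ee
follows the Poisson kernel with mean $-A^\dagger$ \cite{mps,brouwer}. Differentiating $C$ gives
\be\label{lapC}
\partial_{A_j}\partial_{A_j^*}C=\big\langle|[U(1-AU)^{-1}]_{jj}|^2\big\rangle=\cT_j^{-2}\big(\langle|S_{jj}|^2\rangle-|\langle S_{jj}\rangle|^2\big).
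\ee
On the other hand, $f'=-Xf$ and $Y=X-(1-T)X'$, so that
\be\label{lapf}
\partial_{A_j}\partial_{A_j^*}f(\cT_j)=(1-\cT_j)f''-f'=\big[(1-\cT_j)X^2+Y\big]f .
\ee

Now consider $C+\int\rmd\omega_\beta[1-\prod_jf(\cT_j)]$. The integrand and its derivatives are bounded by a multiple of $\min(1,\mu_0+\mu_1+\mu_2)$, locally uniformly in $|A_j|<1$, so we may differentiate under the integral. By Eqs.~(\ref{vwz}), (\ref{lapC}) and (\ref{lapf}), the sum is harmonic in each $A_j$ throughout the unit disk. It depends only on the moduli $|A_j|$, and so it is constant:
\be\label{C}
C={\rm const}-\int\rmd\omega_\beta\Big[1-\prod_{j=0}^\Lambda f(\cT_j)\Big].
\ee

{\em Channel factor.}
The $\cT_j$ are complicated functions of $\zeta$, $a$ and $b$, but only the polynomial $\prod_j(1+\xi\cT_j)$ is needed. With $\eta^2=4\xi(1+\xi)$, Eq.~(\ref{contr}) gives
\be\label{block}
|\det B|^2\prod_j(1+\xi\cT_j)=\det\big[BB^\dagger+4\xi({\rm Im}\,B-1)\big]
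=\det\begin{pmatrix}B+2\rmi\xi&\eta\\ \eta&B^\dagger-2\rmi\xi\end{pmatrix}.
\ee
Apart from $B_{00}$, the only nonzero elements of $B$ are
\be
B_{0c}=-\frac{p_{-,c}^*}{\sqrt{\lambda_c}},\qquad B_{c0}=-\frac{p_{+,c}}{\sqrt{\lambda_c}},\qquad B_{cc}=\frac{2\rmi}{\lambda_c(1+\bar S_c)} .
\ee
Each channel therefore contributes a $2\times2$ diagonal block to the last matrix in Eq.~(\ref{block}). Its determinant $\delta_c$ obeys
\be
\delta_c=|B_{cc}|^2(1+T_c\xi)=\frac1{\lambda_cg_c(\xi)},\qquad
\frac{B_{cc}^*-2\rmi\xi}{\delta_c}=\frac1{B_{cc}}+\frac{2\rmi\xi\bar S_c}{\delta_c}.
\ee
We eliminate these blocks and use $B_{00}-\sum_cB_{0c}B_{c0}/B_{cc}=\zeta-\bar\chi$. The remaining Schur complement is
\be
\begin{pmatrix}\zeta-\bar\chi+2\rmi\xi F&\eta\,r_-\\ \eta\,r_+&(\zeta-\bar\chi+2\rmi\xi F)^*\end{pmatrix}.
\ee
Set $w=-y+\rmi x$, so that $w-\bar\sigma=\rmi(\zeta-\bar\chi)$. The determinant of this matrix is then $Q_\xi(w)$. Dividing by the value at $\xi=0$, we obtain
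\be\label{factor}
\prod_{j=0}^\Lambda(1+\xi\cT_j)=\frac{Q_\xi(w)}{Q_0(w)}\prod_{c=1}^\Lambda(1+\xi T_c).
\ee
The factors $Q_0$ cancel in $\prod_jf(\cT_j)$, which becomes $Q_{-\mu_0}(Q_{\mu_1}Q_{\mu_2})^{-1/2}\prod_cf(T_c)$. Writing the inverse square root as $\int_0^1\rmd t\,[\pi\sqrt{t(1-t)}\,Q_*]^{-1}$ gives
\be\label{C2}
C={\rm const}-\int\rmd\omega_\beta\int_0^1\frac{\rmd t}{\pi\sqrt{t(1-t)}}\Big[1-\frac{Q_{-\mu_0}}{Q_*}\prod_cf(T_c)\Big].
\ee

{\em Inversion.}
We need three positivity properties.

First, the Cauchy-Schwarz inequality gives $|F|^2\le r_+r_-$, so $Q_\xi(\bar\sigma)<0$ for $\xi>0$. Hence $Q_*(\bar\sigma)<0$ and $R^2>0$, as asserted in Eq.~(\ref{Qstar}).

Second, Eq.~(\ref{factor}) shows that $Q_*>0$ for ${\rm Re}\,w<0$. Hence $m\ge R$, and $Q_*\ge y^2$ in that half-plane.

Third, $\rho(-\mu_0)<0$, so $Q_{-\mu_0}$ is positive everywhere. It follows that $L(s)>0$ for $|s-m|<R$, and that
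\be
\nabla^2\ln\frac{Q_{-\mu_0}}{Q_*}=-\frac{4\rho(-\mu_0)}{Q_{-\mu_0}^2}+\frac{4R^2}{Q_*^2}>0\qquad(y>0).
\ee
The exponential of a subharmonic function is subharmonic, so $\nabla^2(Q_{-\mu_0}/Q_*)\ge0$.

The bracket in Eq.~(\ref{C2}) is smooth near $\mu_0=\mu_1=\mu_2=0$ and vanishes there. It is bounded elsewhere, because $Q_*\ge y^2$ and $Q_{-\mu_0}\prod_c(1-\mu_0T_c)\le Q_0$. The integral thus converges absolutely and locally uniformly in $w$. We integrate Eq.~(\ref{C2}) against the Laplacian of a non-negative test function and integrate by parts. Tonelli's theorem then gives $\nabla^2C=[\![\nabla^2(Q_{-\mu_0}/Q_*)]\!]$ almost everywhere. It also allows the $x$ integral in Eq.~(\ref{stieltjes}) to be done first.

In that integral the term with $\partial_x^2$ gives zero. The difference $Q_{-\mu_0}-Q_*$ equals $L(-y)$ plus a term odd in $x-v$, and $Q_*=(x-v)^2+(y+m)^2-R^2$. Therefore
\be
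\int\rmd x\,\nabla^2\frac{Q_{-\mu_0}}{Q_*}=\partial_y^2\frac{\pi L(-y)}{\sqrt{(y+m)^2-R^2}}
=\partial_y^2\int_{m-R}^{m+R}\frac{L(-y)\,\rmd s}{(y+s)\sqrt{R^2-(s-m)^2}} .
\ee
Since $L$ is linear, $[L(-y)-L(s)]/(y+s)$ is a constant, and we may replace $L(-y)$ by $L(s)$. The integrand is then non-negative, and Eq.~(\ref{stieltjes}) becomes
\be\label{last}
\Big\langle\frac1{y+\sigma}\Big\rangle-\frac1{y+\bar\sigma}=\int_0^\infty\frac{2\Psi(s)\,\rmd s}{(y+s)^3}.
\ee
Write $(s)_+=\max(s,0)$. Because $\int_0^\infty2(s-\sigma)_+(y+s)^{-3}\rmd s=(y+\sigma)^{-1}$, the left side of Eq.~(\ref{last}) is the same transform of $\langle(s-\sigma)_+\rangle-(s-\bar\sigma)_+$. This is an iterated Laplace transform and is one-to-one. We conclude that
\be\label{stop}
\Psi(s)=\langle(s-\sigma)_+\rangle-(s-\bar\sigma)_+
\ee
for almost all $s$. Two derivatives give Eq.~(\ref{main}), which completes the derivation.

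{\em Moments.}
Equation (\ref{stop}), Taylor's formula and $\langle\sigma\rangle=\bar\sigma$ give $\langle G(\sigma)\rangle=G(\bar\sigma)+\int G''\Psi\,\rmd s$ for any smooth $G$ for which the integral converges absolutely. In particular, whenever the $n$th moment exists,
\be\label{moments}
\langle(\sigma-\bar\sigma)^n\rangle=\frac{n(n-1)}{4\pi}\int_0^\pi\rmd\phi\,\big[\!\big[(s-\bar\sigma)^{n-2}L(s)\big]\!\big],\qquad s=m+R\cos\phi .
\ee
With $m_0=\bar\sigma-2\mu_0{\rm Re}\,F(-\mu_0)$, the slope of $L$ is $2(m-m_0)$. The first two cases are
\begin{align}
\langle(\sigma-\bar\sigma)^2\rangle&=\tfrac12\Big[\!\!\Big[\,|\mu_1F(\mu_1)+\mu_2F(\mu_2)+2\mu_0F(-\mu_0)|^2+\tfrac12\rho(\mu_1)+\tfrac12\rho(\mu_2)-\rho(-\mu_0)\Big]\!\!\Big],\label{var}\\
\langle(\sigma-\bar\sigma)^3\rangle&=\tfrac32\big[\!\big[(m-\bar\sigma)L(m)+(m-m_0)R^2\big]\!\big].\label{third}
\end{align}
For $\beta=1$, $E=0$ and $b=0$, Eq.~(\ref{var}) agrees with the autocorrelation function of Refs.~\cite{gmi,gorin} at zero energy difference.

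{\em Special cases.}
For $E=0$ and $b=0$ the function $F$ is real, $v=0$, and $Q_\xi$ factorizes on the real axis:
\be\label{h}
Q_\xi(s)=[s-h(\tau)]\,[s-h(1/\tau)],\qquad h(\tau)=\tau+\sum_c\frac{|a_c|^2\,\tau}{\tau+\lambda_c},\qquad\xi=\frac{(\tau-1)^2}{4\tau}.
\ee
The direct processes then act only by replacing $\tau$ with $h(\tau)$. The $\mu_0$ integral in Eq.~(\ref{Psi}) is elementary, which leaves a single quadrature for $\beta=2$. For $\beta=1$ the $t$ integral gives complete elliptic integrals, and two quadratures remain.

Without direct processes, $Q_\xi(s)=(s-1)^2-4\xi s$. Writing $\xi_*=t\mu_1+(1-t)\mu_2$, we have
\be\label{nodirect}
\Psi(s)=\frac s\pi\Big[\!\!\Big[\frac{\mu_0+\xi_*}{\sqrt{4\xi_*s-(s-1)^2}}\Big]\!\!\Big],
\ee
restricted to the region where the radicand is positive. For $\beta=2$ this is Eq.~(17) of Ref.~\cite{fa}.

The limit treated in Ref.~\cite{afgim} is $E=0$, $b=0$ and $\Lambda\to\infty$, with equal $\lambda_c\to0$. The parameters $\kappa=\sum_cT_c$ and $\vartheta=\frac14\sum_cT_c|a_c|^2$ are held fixed; the parameter $\theta$ of that paper is $4\vartheta$. Then
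\be\label{many}
F\to1-\vartheta,\qquad r_\pm\to1+\vartheta,\qquad\prod_cf(T_c)\to\rme^{-\kappa[\mu_0+(\mu_1+\mu_2)/2]}.
\ee
The limit may be taken under the integrals for the moments and the characteristic function of $\sigma-\bar\sigma$. Indeed, $F$ and $r_\pm$ stay bounded and $(1+\kappa\mu/\Lambda)^{-\Lambda/2}$ decreases with $\Lambda$. For $\beta=2$, a derivative with respect to $\kappa$ separates the $\mu_0$ and $\mu_1$ integrals. Using $\int_1^\infty\rme^{-c_1z}J_0(c_2\sqrt{z^2-1})\,\rmd z=\rme^{-c}/c$, where $c^2=c_1^2+c_2^2$, and integrating back from $\kappa=\infty$, we find
\be
\big\langle\rme^{-\rmi q(\sigma-\bar\sigma)}\big\rangle=\rme^{\rmi q(1-\vartheta)-\tilde\gamma}\Big[\cosh\gamma+\frac12\Big(\frac\gamma{\tilde\gamma}+\frac{\tilde\gamma}\gamma\Big)\sinh\gamma\Big],
\ee
with $\gamma=\kappa/2$ and $\tilde\gamma^2=(\gamma+2\rmi q)(\gamma-2\rmi q\vartheta)$. Up to the normalization of the variables, this is the characteristic function found in Ref.~\cite{afgim}.

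{\em Signatures of direct processes.}
Reference \cite{afgim} proposed a maximum of $P(\sigma)$ as a signature of direct processes for isolated resonances. This criterion can be made precise for any coupling. Let $K_0$ and $k_0$ be the blocks of $\cK_0$ that correspond to $K$ and $k$. The vector $u=(1+K_0^2)^{-1/2}k_0$ is independent of $K_0$ and has a density proportional to $(1+\|u\|^2)^{-\beta\Lambda-1}$ \cite{brouwer}. For $a=b=0$, Eq.~(\ref{sigma}) reads $\sigma=u^\dagger Mu$, with a positive matrix $M$ that depends only on $K_0$. Polar coordinates for $M^{1/2}u$ give
\be
P(\sigma)\propto\sigma^{\beta\Lambda/2-1}\big\langle(\det M)^{-\beta/2}(1+\sigma\,\hat n^\dagger M^{-1}\hat n)^{-\beta\Lambda-1}\big\rangle,
\ee
where $\hat n$ is a uniformly distributed unit vector. Without direct processes, $\sigma^{1-\beta\Lambda/2}P(\sigma)$ is therefore decreasing. Any rise of this function signals direct processes, whereas a maximum of $P$ itself is conclusive only for $\beta\Lambda\le2$.

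Such a rise always occurs at sufficiently weak coupling. Take $E=0$, $b=0$ and fixed $a\ne0$, and let the $\lambda_c$ tend to zero in fixed ratios. For each realization, $\sigma=\|a\|^2+2\,{\rm Re}\,a^\dagger k+O(\lambda)$. The distribution thus concentrates at the background $\|a\|^2$. The variable $z=(\sigma-\|a\|^2)/2\sqrt\vartheta$ becomes distributed as the real part of an off-diagonal element of $\cK_0$, whose law is known \cite{fn}. The peak has the shape
\be
P_{\beta=1}(z)=\frac{2}{\pi^2(1+z^2)}\Big[1+\frac{{\rm arsinh}\,z}{z\sqrt{1+z^2}}\Big],\qquad
P_{\beta=2}(z)=\frac{3+z^2}{2\pi(1+z^2)^2},
\ee
for every number of channels.

The skewness provides a second signature, which remains available for overlapping resonances. Equation (\ref{nodirect}) obeys $\Psi(s)=s\Psi(1/s)$, a form of the reciprocity known for the local density of states \cite{mf}. Without direct processes, and for all $\Lambda$ and $T_c$, it follows that
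\be
\langle(\sigma-1)^3\rangle=6\int_1^\infty(s-1)(1-s^{-4})\,\Psi(s)\,\rmd s>0,
\ee
where the value $+\infty$ is allowed. A negative skewness therefore requires direct processes. In the limit (\ref{many}) we have $m-\bar\sigma=2(1-\vartheta)\xi_*$ and $m-m_0=2(1-\vartheta)(\xi_*+\mu_0)$, while $L(m)$ and $R^2$ are positive. By Eq.~(\ref{third}), the skewness then has the sign of $1-\vartheta$, for both symmetry classes and every degree of overlap $\kappa$. At $\vartheta=1$ we have $m=\bar\sigma$ and $L$ is constant, so the distribution is exactly symmetric about its mean.

In conclusion, we have determined the distribution of the total photodissociation cross section in the random matrix model with Fano interference, for any number of channels and any coupling to the continuum. The direct amplitudes shift the mean and enter the fluctuations only through $F$ and $r_\pm$. Their presence can be inferred from a rise of $\sigma^{1-\beta\Lambda/2}P(\sigma)$ or from a negative skewness, and neither test requires individual resonances to be resolved.

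\end{document}
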